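# A short proof that $F$-rationality does not ascend along flat maps with regular closed fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quinlan-Gallego, Simpson and Singh proved that a flat local extension of an $F$-rational ring, with regular closed fiber, need not be $F$-injective. We give a short proof that reduces their theorem to the fact that $x(x^p-ty^p)$ is squarefree over $\mathbb F_p(t)$ but not over $\mathbb F_p(t^{1/p})$. The example has dimension two in every characteristic, which is the least possible.

## 1. Introduction

We prove the following theorem.

**Theorem 1.** *For each prime $p$ there is a flat local homomorphism $(R,\mathfrak m)\to(S,\mathfrak n)$ of excellent local rings of characteristic $p$ such that $R$ is $F$-rational and $S/\mathfrak mS$ is a field, but $S$ is neither $F$-rational nor $F$-injective.*

*Moreover, one can take $\dim R=\dim S=2$, with $R/\mathfrak m=\mathbb F_p(t)$ and $S$ free of rank $p$ over $R$.*

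**Previous results.** The first assertion is the main theorem of Quinlan-Gallego, Simpson and Singh [QSS, Theorem 1.1]. They give two families of examples, both Veronese subrings of hypersurfaces. One has dimension $p$ over $\mathbb F_p(t_1,\dots,t_p)$, and the other has dimension $p+1$ over $\mathbb F_p(t)$.

The first family gives the simplest earlier proof that I know. That proof establishes normality and identifies the socle of the top local cohomology module, which has dimension $\binom{2p-1}{p}$. It then shows by a multinomial expansion that Frobenius is injective on the socle. A further argument passes from $F$-injectivity to $F$-rationality.

Enescu [E] had shown earlier that $F$-injectivity of a non-normal ring can be lost under an inseparable field extension. De Stefani, Polstra and Simpson [DPS] found two-dimensional geometrically normal rings with this behavior, in every characteristic. Their rings are not $F$-anti-nilpotent, and so are not $F$-rational. In characteristic two, Polstra and Simpson [PS] used a weighted variant of the rings in [QSS] to disprove Bertini's theorem for $F$-rationality.

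**What is new.** We attach to a binary form $f$ a two-dimensional local ring that is $F$-rational if $f$ is squarefree, and is not $F$-injective otherwise (Proposition 2). Both statements come down to divisibility in $k[x,y]$. The proof needs no normality check, socle computation, multinomial expansion or test element.

To my knowledge, the second assertion of Theorem 1 is also new. Among the examples of [QSS], dimension two occurs only for $p=2$, over $\mathbb F_2(t_1,t_2)$.

The use of inseparable base change comes from [E] and [QSS], and the use of a Veronese subring comes from [QSS]. Our rings are of a familiar kind. They are section rings of the $\mathbb Q$-divisors $\frac1p\operatorname{div}(f)$ on $\mathbb P^1$; see [W] and [Sh] for the $F$-singularities of such section rings. We do not use that theory.

The proof of Theorem 1 is in Section 2. Section 3 recovers the supplementary statements of [QSS] on standard graded rings and enveloping algebras.

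### Background

Rings are noetherian of characteristic $p$, and $q$ denotes a power of $p$. For an ideal $I$, the ideal $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$. An element $r$ lies in the *tight closure* $I^*$ if there is an element $c$, outside all minimal primes, with $cr^q\in I^{[q]}$ for all large $q$.

A local ring is *$F$-rational* if it is Cohen–Macaulay and $I^*=I$ for every ideal $I$ generated by a system of parameters. It is *$F$-injective* if Frobenius acts injectively on its local cohomology modules supported at the maximal ideal.

We use three standard facts.

* **(F1)** Every ideal of a regular ring is tightly closed [HH1, Theorem 4.4].
* **(F2)** A Cohen–Macaulay local domain is $F$-rational if one ideal generated by a system of parameters is tightly closed. See [FW] or [HH2, Theorem 4.2(d)].
* **(F3)** Let $I$ be generated by a system of parameters $a_1,\dots,a_n$ of a Cohen–Macaulay local ring. If $r\notin I$ and $r^p\in I^{[p]}$, then the ring is neither $F$-rational nor $F$-injective.

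For (F3), note that $r\in I^*\setminus I$. Also, the Čech class $[r/(a_1\cdots a_n)]$ is nonzero because the $a_i$ form a regular sequence, and Frobenius sends it to $[r^p/(a_1^p\cdots a_n^p)]=0$.

## 2. The proof

Let $k$ be any field of characteristic $p$, and put $P=k[x,y]$. Let $f\in P$ be a form of degree $d\ge2$ such that
$$x\mid f\qquad\text{and}\qquad y\nmid f.$$
Let $V=k[x^d,x^{d-1}y,\dots,y^d]$ be the $d$-th Veronese subring of $P$, and set
$$A=V[z]/(z^p-f).$$
We grade $A$ by giving $z$ weight $1$ and the listed generators of $V$ weight $p$. The word "degree" will refer to the usual degree in $P$. Let $R_k$ be the localization of $A$ at its homogeneous maximal ideal.

Let $W$ be the space of forms of degree $d$ that are divisible by $xy$. Since $y\nmid f$, the forms $y^d,f$ are a regular sequence in $P$, and the monomials $x^iy^j$ with $0\le i,j<d$ are a $k$-basis of $P/(y^d,f)$. These monomials are therefore a basis of $P$ over the polynomial ring $k[y^d,f]$. Those of degree divisible by $d$ span $k\oplus W$. Hence $V=k[y^d,f]\otimes_k(k\oplus W)$, and adjoining $z$ gives
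$$A=k[y^d,z]\otimes_k(k\oplus W).\tag{1}$$
Thus $R_k$ is Cohen–Macaulay of dimension two, with system of parameters $y^d,z$. For $I=(y^d,z)R_k$, we have a decomposition of vector spaces
$$R_k=k\oplus W\oplus I.\tag{2}$$

**Proposition 2.**

**(a)** *If $f$ is squarefree in $k[x,y]$, then $R_k$ is $F$-rational.*

**(b)** *Otherwise, $R_k$ is neither $F$-rational nor $F$-injective.*

*Proof.* (a) Since $f$ is not a $p$-th power in $k(x,y)$, the ring $A$ is a domain. Since $z^p=f$, the $p$-th power of each element of $A$ lies in $P$. So $a\mapsto a^p$ defines an injective ring homomorphism
$$\varphi\colon R_k\longrightarrow P_{(x,y)},$$
and $\varphi(I)$ generates the ideal $(y^{pd},f)P_{(x,y)}$.

By (F2) and (2), it suffices to show that an element $r\in k\oplus W$ lying in $I^*$ is zero. Applying $\varphi$ to the relations $cr^q\in I^{[q]}$ shows that $r^p$ lies in the tight closure of $(y^{pd},f)P_{(x,y)}$. By (F1), it lies in that ideal itself. Since $(y^{pd},f)P$ is primary to $(x,y)$, we get
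$$r^p\in(y^{pd},f)P.$$
In particular $r$ has no constant term, so $r\in W$. Comparing degrees, we may write
$$r^p=\lambda y^{pd}+gf\qquad\text{with }\lambda\in k,\ g\in P.$$
Both $r$ and $f$ are divisible by $x$, so $\lambda=0$. Thus $f\mid r^p$, and $f\mid r$ because $f$ is squarefree. Since also $y\mid r$ and $y\nmid f$, the form $yf$ of degree $d+1$ divides the form $r$ of degree $d$. Hence $r=0$.

(b) Write $f=g^2h$, where $g,h$ are forms and $\deg g>0$, and put
$$r=y^{\deg g}gh.$$
This is a nonzero form of degree $d$, and $f\mid r^p$. It is divisible by $y$, and also by $x$ because $x\mid f$. So $r\in W$, and $r\notin I$ by (2).

The form $r^p/f$ has degree $(p-1)d$, so it lies in $V$. Therefore
$$r^p\in fV\subseteq z^pR_k\subseteq I^{[p]},$$
and (F3) applies. $\square$

*Proof of Theorem 1.* Take
$$K=\mathbb F_p(t),\qquad L=K(t^{1/p}),\qquad f=x(x^p-ty^p),$$
and let $(R,\mathfrak m)=R_K$ and $S=R\otimes_KL$. Then $S$ is free of rank $p$ over $R$, and $S/\mathfrak mS=L$. Hence $S$ is local with maximal ideal $\mathfrak mS$, and so $S=R_L$. Both rings are essentially of finite type over a field, and are therefore excellent.

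Over $K$, the form $x^p-ty^p$ is irreducible because $t\notin K^p$, so $f$ is squarefree. Over $L$, we have $f=x(x-t^{1/p}y)^p$. By Proposition 2, $R$ is $F$-rational, while $S$ is neither $F$-rational nor $F$-injective. $\square$

## 3. Complements

Nothing in this section is needed for Theorem 1. From now on $k=K=\mathbb F_p(t)$, $f=x(x^p-ty^p)$ and $d=p+1$.

**Dimension two is optimal.** An $F$-rational local ring is normal [HH2, Theorem 4.2], so in dimension at most one it is regular. A flat local extension of a regular local ring with regular closed fiber is regular [M, Theorem 23.7]. Hence every example has $\dim S\ge\dim R\ge2$.

**Equations.** Put $u_i=x^iy^{p+1-i}$. The relation $z^p=f$ reads $u_{p+1}=z^p+tu_1$. So $A$ is the quotient of $K[u_0,\dots,u_p,z]$ by the $2\times2$ minors of
$$\begin{pmatrix}u_0&u_1&\cdots&u_{p-1}&u_p\\ u_1&u_2&\cdots&u_p&z^p+tu_1\end{pmatrix}.$$

**Standard gradings and enveloping algebras.** The examples of [QSS] are standard graded, and their enveloping algebras are not $F$-injective. Adjoining one variable gives an example with these properties in dimension three, for every $p$. We use two more standard facts.

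* **(F4)** If $B$ is a Cohen–Macaulay local ring, $w$ is a nonzerodivisor in its maximal ideal, and $B/wB$ is $F$-rational, then $B$ is $F$-rational [HH2, Theorem 4.2].
* **(F5)** A finitely generated positively graded algebra over a field is $F$-rational at every prime if it is $F$-rational at its homogeneous maximal ideal [HH3, Theorem 4.7 and the preceding remark].

**Corollary 3.** *There is a three-dimensional standard graded $F$-rational $K$-algebra $G$ such that $G\otimes_KG$ is not $F$-injective, and $G\otimes_KK'$ is not $F$-injective for any field $K'\supseteq K(t^{1/p})$.*

*Proof.* Let $w$ be a variable of weight $1$. Let $G\subseteq A[w]$ be the subring spanned by the homogeneous elements of weight divisible by $p$. By (1),
$$G=K[y^d,\ z^p,z^{p-1}w,\dots,w^p]\otimes_K(K\oplus W).\tag{3}$$
So $G$ is generated in weight $p$, and it is standard graded after rescaling. It is free of finite rank over $K[y^d,z^p,w^p]$. Hence it is Cohen–Macaulay of dimension three, with parameter ideal $Q=(y^d,z^p,w^p)G$.

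Let $G'\subseteq B$ be the localizations of the domains $G\subseteq A[w]$ at their homogeneous maximal ideals. Since $B/wB=R_K$, the ring $B$ is $F$-rational by (F4). Since $G$ is a direct summand of $A[w]$ as a $G$-module, the map
$$G'/QG'=G/Q\longrightarrow A[w]/QA[w]=B/QB$$
is injective. Therefore
$$(QG')^*\subseteq(QB)^*\cap G'=QB\cap G'=QG'.$$
By (F2) and (F5), $G$ is $F$-rational.

Now put $a=xy^p\,z^{p-1}w$ and $b=x^2y^{p-1}\,z^{p-1}w$. By (3), these elements of $G$ are linearly independent modulo $Q$. Using $f=z^p$, we find
$$b^p-ta^p=f\,(xy^p)^{p-1}z^{p(p-1)}w^p=(z^p)^p\,(xy^p)^{p-1}w^p\in Q^{[p]}.$$
It follows that $b-t^{1/p}a$ is nonzero in $(G/Q)\otimes_KK'$, while its $p$-th power vanishes in $(G/Q^{[p]})\otimes_KK'$. Likewise, as in [QSS], the element $a\otimes b-b\otimes a$ is nonzero in $(G/Q)\otimes_K(G/Q)$, while its $p$-th power vanishes in $(G/Q^{[p]})\otimes_K(G/Q^{[p]})$.

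The rings $G\otimes_KK'$ and $G\otimes_KG$ are Cohen–Macaulay, since they are free of finite rank over polynomial rings. Applying (F3) at their homogeneous maximal ideals completes the proof. $\square$
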